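\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{A short proof of the sharp stability\\ of the Brunn-Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By the Brunn-Minkowski inequality, sets $A,B\subset\R^n$ of volume one satisfy $|tA+(1-t)B|\geq 1$. Figalli, van Hintum, and Tiba proved that if $t\le 1/2$ and the left-hand side is $1+\delta$ with $\delta$ small, then translates of $A$ and $B$ lie in a common convex set of volume $1+O_n(\sqrt{\delta/t})$. We give a short proof of this theorem, and of their linear bound for the distance from each set to its own convex hull. The new ingredients are the superadditivity of the deficit over power partitions and a two-sided Taylor estimate for the Brenier potential.
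\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For measurable sets $A,B\subset\R^n$ of the same volume and $t\in(0,1/2]$, the Brunn-Minkowski inequality reads
$$|tA+(1-t)B|\geq |A|.$$
Equality requires $A$ and $B$ to be subsets of full measure in translates of one convex set. The inequality implies the isoperimetric inequality, and its functional forms are the Pr\'ekopa-Leindler and Borell-Brascamp-Lieb inequalities. The stability problem asks how far $A$ and $B$ can be from the equality case when
\begin{equation}\label{eq:hyp}
0<|A|=|B|<\infty\qquad\text{and}\qquad |tA+(1-t)B|\leq(1+\delta)|A|.
\end{equation}

On the line the answer comes from Freiman's $3k-4$ theorem \cite{Fre}. In higher dimensions, Christ \cite{Chr} proved stability without a rate, and Figalli and Jerison \cite{FJ17} obtained a small power of $\delta$. Sharp exponents were first found in special cases: for two convex sets by Figalli, Maggi, and Pratelli \cite{FMP09,FMP10}, when one set is a ball by Figalli, Maggi, and Mooney \cite{FMM}, and when one set is convex by Barchiesi and Julin \cite{BJ}. Van Hintum, Spink, and Tiba settled the case $A=B$ \cite{HST22} and the planar case \cite{HSTplanar}. The general problem was solved by Figalli, van Hintum, and Tiba.

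\begin{thm}[{\cite[Theorem 1.3]{FHT}}]\label{thm:main}
For $n\in\mathbb N$ and $t\in(0,1/2]$ there are computable constants $c_n,d_{n,t}>0$ with the following property. If measurable sets $A,B\subset\R^n$ satisfy \eqref{eq:hyp} with $0\le\delta<d_{n,t}$, then, after a translation of $B$, some convex set $K\supset A\cup B$ satisfies
$$|K\setminus A|+|K\setminus B|\leq c_n t^{-1/2}\delta^{1/2}|A|.$$
\end{thm}

The proof in \cite{FHT} is long. In \cite{FHTot} the same authors replaced part of it by a transport argument, which does not recover the factor $t^{-1/2}$ and still relies on the linear theorem of \cite{FHT}. Later work on the functional inequalities \cite{FHTpl}, including the simpler approach of Machado and Ramos \cite{MR}, takes sharp Brunn-Minkowski stability as an input.

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. We deduce it from the next two theorems, both of which we prove in full.

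\begin{thm}[Linear Theorem]\label{thm:linear}
There is an absolute constant $c_1$ such that, if \eqref{eq:hyp} holds with $0\le\delta<t^n$, then
$$|\co(A)\setminus A|+|\co(B)\setminus B|\leq t^{-c_1n^6}\delta|A|.$$
\end{thm}

This is \cite[Theorem 1.4]{FHT}, where it is proved for sufficiently small $\delta$ and with $n^8$ in place of $n^6$.

\begin{thm}[Quadratic Theorem]\label{thm:quad}
For $n\in\mathbb N$ and $L\geq1$ there is a computable constant $c_{n,L}$ with the following property. Suppose that \eqref{eq:hyp} holds, and that
$$|\co(A)\setminus A|+|\co(B)\setminus B|\leq\gamma|A|\qquad\text{and}\qquad|\co(A\cup B)|\leq L|A|.$$
Then, after a translation of $B$,
$$|\co(A\cup B)|\leq\Big(1+c_{n,L}\big(\sqrt{\delta/t}+\gamma\big)\Big)|A|.$$
\end{thm}

The closest earlier result is \cite[Theorem 1.2]{FHTot}, which bounds $|A\triangle B|$ by $O_n(\sqrt{(\delta+\gamma)/t})|A|$. In Theorem~\ref{thm:quad} the term $\gamma$ stays outside the square root. It is therefore of lower order, and this is what gives the sharp dependence on $t$.

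Apart from classical convexity and the Brenier-McCann theory, we quote only the following boundedness result of van Hintum and Keevash. It has a short direct proof, and it is also an input to \cite{FHT}.

\begin{thm}[{\cite[Theorem 1.1 and the sentence after it]{HK}}]\label{thm:HK}
There is an absolute constant $c_0\geq1$ such that, if \eqref{eq:hyp} holds with $\delta<t^n$, then $|\co(A\cup B)|\leq t^{-c_0n^2}|A|$ after a translation of $B$.
\end{thm}

In particular, we use neither the theorems of Christ and of Figalli and Jerison, nor any of the special cases listed above.

\subsection{Notation and conventions}

Throughout, $n\ge1$ and $t\in(0,1/2]$ are fixed. We write $|\cdot|$ for outer Lebesgue measure, $\|\cdot\|$ for the Euclidean norm, $o$ for the origin, $\BB(z,r)$ for a closed ball, and $\co(X)$ for the convex hull of $X$. Simplices, polytopes and convex bodies are compact, convex and $n$-dimensional. The integral $\int_{[x,z]}f$ over a segment is taken with respect to length. The letter $c$ denotes an absolute constant that may change from line to line. Since $t\leq1/2$, a factor $2^{k}$ can always be absorbed into $t^{-k}$.

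\subsection{Overview of the proofs of the main results}

We begin with Theorem~\ref{thm:linear}. In the Hadwiger-Ohmann proof of the Brunn-Minkowski inequality \cite{HO}, one cuts $A$ by a hyperplane and cuts $B$ in the same proportion by a parallel hyperplane. The two partial sums do not overlap, so the deficits of the pieces add up to at most the total deficit. In \cite[Proposition 8.2]{FHT} this is extended to $n+1$ cones with a common apex. Our first observation is that it holds for the domains of linearity of \emph{any} convex piecewise affine function, however many there are.

When $\co(A)$ is a simplex, we follow the subdivision scheme of \cite[Section 8]{FHT}, with shorter proofs of its steps. We split simplices at central points of $A$, and we stop when $A$ is so sparse in a simplex that Theorem~\ref{thm:HK} forces a deficit comparable to its volume. When $\co(A)$ is a general polytope, our observation lets us triangulate it from an interior point and add up the estimates, with no loss depending on the number of vertices. This replaces the localization and the random tubes of \cite[Sections 10--11]{FHT}.

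For Theorem~\ref{thm:quad}, let $T=\nabla\varphi$ be the Brenier map from $A$ to $B$. As in \cite{FMP09}, a small deficit makes the Hessian of $\varphi$ close to the identity on $A$. On $\co(A)\setminus A$ we know only that the Hessian is nonnegative. As noticed in \cite{FHTot}, this still gives a one-sided estimate along segments. Our second observation is that the same estimate for $T^{-1}$ supplies the other side. It follows that $T$ differs from a translation by at most the integrals of two small functions along segments to $n+1$ base points and to their images. Polar coordinates about these points then show that little of $B$ lies outside a translate of $\co(A)$. This replaces the partition into narrow cones in \cite[Sections 3--7]{FHT}. Finally, Minkowski's first inequality bounds the common convex hull.

\subsection{Structure of the paper}

Sections~\ref{sec:linint} and~\ref{sec:lin} prove Theorem~\ref{thm:linear}. Sections~\ref{sec:quadint} and~\ref{sec:quad} prove Theorem~\ref{thm:quad} and can be read independently of them. Section~\ref{sec:final} deduces Theorem~\ref{thm:main}.

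\section{Intermediate results for the Linear Theorem (Theorem~\ref{thm:linear})}\label{sec:linint}

\subsection{Setup}

Fix $s\in\{t,1-t\}$ and put $\theta:=t^{c_0n^2}$.

\begin{defn}
The \emph{deficit} of a compact set $X\subset\R^n$ of positive volume is
$$\Delta(X):=\inf\big\{|sX+(1-s)Y|-|X| : Y\subset\R^n\text{ compact},\ |Y|=|X|\big\}.$$
If $|X|=0$, we put $\Delta(X):=0$.
\end{defn}

The deficit is invariant under translations, and it is nonnegative by the Brunn-Minkowski inequality. Theorem~\ref{thm:HK} gives
\begin{equation}\label{eq:sparse}
|X|<\theta|\co(X)|\quad\Longrightarrow\quad\Delta(X)\geq t^n|X|.
\end{equation}

\begin{defn}
The \emph{power partition} with distinct slopes $p_1,\dots,p_m\in\R^n$ and weights $a\in\R^m$ consists of the cells
$$C_i(a):=\{x\in\R^n:\langle p_i,x\rangle+a_i\geq\langle p_j,x\rangle+a_j\text{ for all }j\}.$$
\end{defn}

The cells cover $\R^n$ and overlap in null sets. Here is a first example. Let $S$ be a simplex with vertices $v_0,\dots,v_n$ and barycentric coordinates $\lambda_0,\dots,\lambda_n$. Write $S_i(x):=\co(\{x\}\cup\{v_j:j\neq i\})$, so that $|S_i(x)|=|\lambda_i(x)|\,|S|$. If $x$ is interior to $S$, then
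\begin{equation}\label{eq:stellar}
S_i(x)=\Big\{y\in S:\frac{\lambda_i(y)}{\lambda_i(x)}\leq\frac{\lambda_j(y)}{\lambda_j(x)}\text{ for all }j\Big\}.
\end{equation}
Thus $S$ is cut into $S_0(x),\dots,S_n(x)$ by the power partition given by the affine functions $-\lambda_i/\lambda_i(x)$.

\subsection{Propositions}

\begin{prop}\label{prop:super}
For every compact set $X$ and every power partition,
$$\sum_i\Delta(X\cap C_i(a))\leq\Delta(X).$$
In particular, $\Delta(X\cap P)\leq\Delta(X)$ for every polytope $P$.
\end{prop}

\begin{prop}\label{prop:simplex}
Let $X$ be a compact set whose convex hull is a simplex $S$. If $|X|\geq\rho|S|$ with $\rho>0$, then
$$|S\setminus X|\leq t^{-cn^3}\rho^{-n-1}\Delta(X).$$
\end{prop}

\begin{prop}\label{prop:polytope}
Let $X$ be a compact set whose convex hull is a polytope $P$. If $|X|\geq\theta|P|$, then
$$|P\setminus X|\leq t^{-cn^6}\Delta(X).$$
\end{prop}

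\subsection{Auxiliary Lemmas}

The first lemma is a version of \cite[Proposition 8.4]{FHT}.

\begin{lem}\label{lem:central}
Let $X$ be a compact subset of a simplex $S$ with $|X|\geq\alpha|S|>0$. Then there is a point $x\in X$, interior to $S$, such that $|X\cap S_i(x)|\geq\beta|S|$ for all $i$, where
$$\beta:=\Big(\frac{\alpha}{3n\,(n+1)!}\Big)^{n+1}.$$
\end{lem}

\begin{lem}\label{lem:core}
Let $X$ be compact, let $P=\co(X)$, and suppose that $|X|\geq\theta|P|>0$. Then there are a simplex $S$ with vertices in $X$, a point $z\in X$ interior to $S$, and a number $\varepsilon\in[t^{cn^4},1/2]$ such that
$$|X\cap S|\geq\varepsilon|S|\qquad\text{and}\qquad(1-\varepsilon)z+\varepsilon P\subset S.$$
\end{lem}

\subsection{Proofs of Propositions}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
We may assume $|X|>0$. Put $X_i:=X\cap C_i(a)$, and discard the indices with $|X_i|=0$. This can only enlarge the remaining cells, so we still have $X_i\subset C_i(a)$ and $\sum_i|X_i|=|X|$.

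Let $Y$ be compact with $|Y|=|X|$. There are weights $b$ such that $Y_i:=Y\cap C_i(b)$ has volume $|X_i|$ for every $i$. This is known \cite{AHA}, and we recall the argument. The function
$$F(b):=\int_Y\max_j\big(\langle p_j,y\rangle+b_j\big)\,dy-\sum_j|X_j|\,b_j$$
is unchanged when the same constant is added to all $b_j$. On the set $\{\max_jb_j=0\}$ the integral is bounded below, so there $F(b)\to\infty$ as $\|b\|\to\infty$. Hence $F$ has a global minimum. For each $b$, the maximum in the integrand is attained by a single index for almost every $y$. So at the minimum, $0=\partial_iF(b)=|Y\cap C_i(b)|-|X_i|$.

Averaging the inequalities that define the cells gives
$$sX_i+(1-s)Y_i\subset C_i\big(sa+(1-s)b\big).$$
These subsets of $sX+(1-s)Y$ therefore overlap in null sets, and
$$|sX+(1-s)Y|-|X|\geq\sum_i\big(|sX_i+(1-s)Y_i|-|X_i|\big)\geq\sum_i\Delta(X_i).$$
Taking the infimum over $Y$ proves the first claim. Two complementary halfspaces form a power partition, so the second claim follows by cutting along the facets of $P$ one at a time.
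\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simplex}]
Put $\alpha:=\theta\rho$, and let $\beta$ be as in Lemma~\ref{lem:central}, so that $t^n\beta\geq t^{cn^3}\rho^{n+1}$. We grow a tree of simplices with root $S$. A simplex $S'$ is \emph{stopped} if $|X\cap S'|<\alpha|S'|$. Otherwise it is \emph{split}: we apply Lemma~\ref{lem:central} to $X\cap S'$ to get a point $x$, and take $S'_0(x),\dots,S'_n(x)$ as the children of $S'$. The root is split. Every simplex $S'$ of the tree has its vertices in $X$, so $\co(X\cap S')=S'$.

A stopped simplex has a parent, and hence satisfies $\beta|S'|\leq|X\cap S'|<\theta|S'|$. By \eqref{eq:sparse}, it has $\Delta(X\cap S')\geq t^n\beta|S'|$. Apply Proposition~\ref{prop:super} at each split in the first $k$ generations and let $k\to\infty$. This gives
$$t^n\beta\sum_{S'\text{ stopped}}|S'|\leq\Delta(X).$$
Let $\Omega$ be the set of points of $S$ that lie in no stopped simplex. It remains to show that $|\Omega\setminus X|=0$.

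For a simplex $S'$ with vertices $v_0,\dots,v_n$, put $\Phi(S'):=|S'|\sum_j\|v_j\|^2\geq0$. If $S'$ is split at $x=\sum_i\lambda_iv_i$, then $\lambda_i=|S'_i(x)|/|S'|\geq\beta$, and
\begin{align*}
\Phi(S')-\sum_i\Phi(S'_i(x))&=|S'|\Big(\sum_i\lambda_i\|v_i\|^2-\|x\|^2\Big)\\
&=|S'|\sum_i\lambda_i\|v_i-x\|^2\geq\frac\beta4|S'|\diam(S')^2.
\end{align*}
By telescoping, the sum of $|S'|\diam(S')^2$ over all split simplices is finite. For each $k$, the split simplices of generation $k$ cover $\Omega$, and each of them meets $X$. Hence
$$\int_\Omega\dist(y,X)^2\,dy\leq\sum_{S'\text{ split, of generation }k}|S'|\diam(S')^2\longrightarrow0\qquad(k\to\infty).$$
Since $X$ is closed, almost every point of $\Omega$ belongs to $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:polytope}]
Take $S,z,\varepsilon$ from Lemma~\ref{lem:core}, and translate so that $z=o$. Proposition~\ref{prop:simplex} for $X\cap S$, together with $\Delta(X\cap S)\le\Delta(X)$, gives
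\begin{equation}\label{eq:core}
|\varepsilon P\setminus X|\leq|S\setminus X|\leq t^{-cn^3}\varepsilon^{-n-1}\Delta(X).
\end{equation}

Write $P=\{x:\langle p_i,x\rangle\leq1\text{ for all }i\}$, with one inequality for each facet. The power partition with slopes $p_i$ and zero weights cuts $P$ into the pyramids with apex $o$ over its facets. Each pyramid can in turn be cut by a power partition into simplices with no new vertices. Indeed, lift its vertices to generic heights in $\R^{n+1}$. The lower boundary of their convex hull is the graph of a maximum of affine functions, and its facets are simplices. (This is the usual construction of a regular triangulation \cite[Section 2.2]{DRS}.)

Let $\mathcal T$ be the resulting family of simplices, which tiles $P$. Each $S'\in\mathcal T$ has its vertices in $X$. One of them is $o$, since the other vertices of a pyramid lie in a hyperplane. Two rounds of Proposition~\ref{prop:super} give
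\begin{equation}\label{eq:sum}
\sum_{S'\in\mathcal T}\Delta(X\cap S')\leq\Delta(X).
\end{equation}
If $|X\cap S'|\geq\frac12\varepsilon^n|S'|$, we apply Proposition~\ref{prop:simplex} to $X\cap S'$. If not, then $X$ fills less than half of $\varepsilon S'\subset S'$, so $|S'|\leq2\varepsilon^{-n}|\varepsilon S'\setminus X|$. In both cases,
$$|S'\setminus X|\leq t^{-cn^3}(2\varepsilon^{-n})^{n+1}\Delta(X\cap S')+2\varepsilon^{-n}|\varepsilon S'\setminus X|.$$
The simplices $\varepsilon S'$ tile $\varepsilon P$. Summing over $\mathcal T$ and using \eqref{eq:core}, \eqref{eq:sum} and $\varepsilon\geq t^{cn^4}$ proves the proposition.
\end{proof}

\subsection{Proofs of Auxiliary Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:central}]
Let $Z_i$ be the set of points $x\in X$ interior to $S$ with $|X\cap S_i(x)|<\beta|S|$. If the lemma fails, then one of these sets, say $Z_0$, has volume at least $\alpha|S|/(n+1)$. Use $\lambda_1,\dots,\lambda_n$ as coordinates. Then $S\subset[0,1]^n$, $|S|=1/n!$, and $|Z_0|\geq a:=\alpha/(n+1)!$. By \eqref{eq:stellar}, $S_0(x)$ contains every $y\in S$ with $y\geq x$ coordinatewise.

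We use the standard decomposition of a grid into chains. Cut $[0,1]^n$ into $N^n$ equal cubes, where $N:=\lceil2n/a\rceil\leq3n/a$. Call a cube \emph{heavy} if it meets $Z_0$ in volume at least $\frac a2N^{-n}$. The other cubes together meet $Z_0$ in volume less than $a/2$, so there are more than $\frac a2N^n\geq nN^{n-1}$ heavy cubes. The cubes lie on at most $nN^{n-1}$ diagonals in the direction $(1,\dots,1)$, so some diagonal contains two heavy cubes. Pick $x\in Z_0$ in the lower one. Then $S_0(x)$ contains the part of $Z_0$ in the upper one, and
$$|X\cap S_0(x)|\geq\frac a2N^{-n}\geq\Big(\frac a{3n}\Big)^{n+1}=\beta\geq\beta|S|.$$
This contradicts $x\in Z_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
We start with a standard packing argument. Place the barycenter of $P$ at $o$, so that $-P\subset nP$ by a classical theorem of Minkowski and Radon. Put $\eta:=\theta/(2n(n+1))$. Let $V\subset X$ be maximal subject to the sets $v+\eta P$, $v\in V$, being disjoint. These sets lie in $2P$, so $V$ has at most $(2/\eta)^n$ points. By maximality, $X\subset V+\eta(P-P)$, and hence $P\subset\co(V)+(n+1)\eta P$. Comparing support functions gives $(1-(n+1)\eta)P\subset\co(V)$. Thus $|P\setminus\co(V)|\leq\frac\theta2|P|$, and so $|X\cap\co(V)|\geq\frac\theta2|P|$.

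By Carath\'eodory's theorem, $\co(V)$ is covered by the convex hulls of the $(n+1)$-tuples in $V$. So some simplex $S$ with vertices in $V$ satisfies
$$|X\cap S|\geq\sigma|P|,\qquad\text{where }\sigma:=\frac\theta2\Big(\frac\eta2\Big)^{n(n+1)}\geq t^{cn^4}.$$
Put $\tau:=\sigma/(2n(n+1))$. The points of $S$ with some barycentric coordinate below $\tau$ have total volume at most $n(n+1)\tau|S|<\sigma|P|$. Hence there is $z\in X\cap S$ with $\lambda_i(z)\geq\tau$ for all $i$. For $y\in P$ we have $|\lambda_i(y)|=|S_i(y)|/|S|\leq|P|/|S|\leq1/\sigma$. With $\varepsilon:=\sigma\tau/2\le\sigma$, we get
$$\lambda_i\big((1-\varepsilon)z+\varepsilon y\big)\geq\frac\tau2-\frac\varepsilon\sigma=0$$
for all $i$, which is the required inclusion.
\end{proof}

\section{Proof of the Linear Theorem (Theorem~\ref{thm:linear})}\label{sec:lin}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Scale so that $|A|=|B|=1$. By Theorem~\ref{thm:HK}, $\co(A)$ has finite volume. Choose finite sets $V_k\subset A$ with $|\co(V_k)|\to|\co(A)|$, for instance the initial segments of a dense sequence in $A$. By inner regularity there are compact sets $X_k$ with
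$$V_k\subset X_k\subset A\cap\co(V_k),\qquad|X_k|<1,\qquad|X_k|\to1.$$
Take $s=t$. Since $B$ has a compact subset of volume $|X_k|$, we have $\Delta(X_k)\leq1+\delta-|X_k|$. For large $k$ this is less than $t^n|X_k|$, so \eqref{eq:sparse} shows that $|X_k|\geq\theta|\co(X_k)|$. Proposition~\ref{prop:polytope} now gives
$$|\co(V_k)|-|X_k|\leq t^{-cn^6}\big(1+\delta-|X_k|\big).$$
In the limit, $|\co(A)\setminus A|\leq t^{-cn^6}\delta$. The same argument with $s=1-t$ applies to $B$.
\end{proof}

\section{Intermediate results for the Quadratic Theorem (Theorem~\ref{thm:quad})}\label{sec:quadint}

\subsection{Setup}

In this section and the next, $A$ and $B$ satisfy the hypotheses of Theorem~\ref{thm:quad} and have volume one. We write $P$ and $Q$ for their closed convex hulls and put
$$\mu:=\sqrt{\delta/t}+\gamma.$$
The letter $C$ denotes computable constants that depend only on $n$ and $L$. By John's theorem, after a volume-preserving affine map, $P$ contains a ball $\BB(o,3r)$ with $r>0$ depending only on $n$. Since $|\co(P\cup Q)|\leq L$, there is $R\leq C$ with
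$$\BB(o,3r)\subset P\qquad\text{and}\qquad P\cup Q\subset\BB(o,R).$$

We use the following facts of Brenier \cite{Bre} and McCann \cite{McC}; see also \cite[Chapters 2, 4 and 6]{Vil}. There are convex functions $\varphi,\chi\colon\R^n\to\R$ such that $T:=\nabla\varphi$ pushes Lebesgue measure on $A$ to Lebesgue measure on $B$, the map $\nabla\chi$ pushes it back, and $\nabla\chi(Tx)=x$ for almost every $x\in A$. The Alexandrov Hessian $\nabla^2\varphi$ satisfies
\begin{equation}\label{eq:jac}
\det\nabla^2\varphi=1\ \text{ a.e.\ in }A,\qquad\int_A\det\big(t\,\mathrm{Id}+(1-t)\nabla^2\varphi\big)\leq|tA+(1-t)B|.
\end{equation}
The second formula is the change of variables for the injective map $x\mapsto tx+(1-t)Tx$. The same statements hold for $\chi$, with $(A,t)$ and $(B,1-t)$ exchanged.

Let $\lambda_{\min}$ denote the least eigenvalue, and fix Borel representatives, with values in $[0,1]$, of
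$$w:=\big(1-\lambda_{\min}(\nabla^2\varphi)\big)_+\mathbf 1_P\qquad\text{and}\qquad w':=\big(1-\lambda_{\min}(\nabla^2\chi)\big)_+\mathbf 1_Q.$$
Put $\psi(x):=\varphi(x)-\frac12\|x\|^2$, so that $\nabla\psi(x)=Tx-x$. Its Taylor remainder is
$$\Gamma(x,z):=\psi(z)-\psi(x)-\langle\nabla\psi(x),z-x\rangle.$$

Finally, for a Borel function $f\geq0$ define
$$If(z):=\int_{\mathbb S^{n-1}}\int_0^\infty f(z+\rho\omega)\,d\rho\,d\omega=\int_{\R^n}\frac{f(y)}{\|y-z\|^{n-1}}\,dy.$$
Polar coordinates about $z$, followed by Fubini's theorem, give
\begin{equation}\label{eq:riesz}
\int_{\BB(o,R)}\int_{\BB(o,R)}\Big(\int_{[x,z]}f\Big)dx\,dz\leq C\int_{\BB(o,R)}If\qquad\text{and}\qquad\int_{\BB(o,R)}If\leq C\int f.
\end{equation}

\subsection{Propositions}

\begin{prop}\label{prop:w}
We have $\int w\leq2\mu$ and $\int w'\leq2\mu$.
\end{prop}

\begin{prop}\label{prop:taylor}
For almost every $(x,z)\in A\times A$,
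\begin{equation}\label{eq:taylor}
|\Gamma(x,z)|\leq4R\,E(x,z),\qquad\text{where }E(x,z):=\int_{[x,z]}w+\int_{[Tx,Tz]}w'.
\end{equation}
\end{prop}

\begin{prop}\label{prop:layer}
Let $K$ be a convex body with $\BB(z,r)\subset K\subset\BB(z,2R)$, and let $f\geq0$ be a Borel function. Then
$$\Big|\Big\{x\in\BB(z,2R):\dist(x,\partial K)\leq\int_{[x,z]}f\Big\}\Big|\leq C\,If(z).$$
\end{prop}

The last proposition takes the place of \cite[Theorem 1.7]{FHT}.

\begin{prop}\label{prop:hull}
If $X,Y\subset\R^n$ are convex bodies with $|X\cap Y|>0$, then
$$|\co(X\cup Y)|\,|X\cap Y|^{n-1}\leq|X\cup Y|^n.$$
\end{prop}

\subsection{Proofs of Propositions}

\begin{proof}[Proof of Proposition~\ref{prop:w}]
Let $H$ be a positive definite matrix with determinant one and least eigenvalue $\lambda\leq1$, and let $s\in\{t,1-t\}$. Applying the inequality $s+(1-s)\nu\geq\nu^{1-s}$ to each of the other eigenvalues $\nu$ gives
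$$\det\big(s\,\mathrm{Id}+(1-s)H\big)\geq\big(s+(1-s)\lambda\big)\lambda^{s-1}=:g(\lambda).$$
We have $g(1)=1$, and $-g'(\lambda)=s(1-s)\lambda^{s-2}(1-\lambda)\geq\frac t2(1-\lambda)$ on $(0,1]$. Hence $g(\lambda)\geq1+\frac t4(1-\lambda)^2$. Now \eqref{eq:jac} yields $\int_Aw^2\leq4\delta/t$. By the Cauchy-Schwarz inequality and $w\leq1$,
$$\int w\leq2\sqrt{\delta/t}+|P\setminus A|\leq2\mu.$$
The proof for $w'$ is the same.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:taylor}]
We first show that
\begin{equation}\label{eq:lower}
\Gamma(x,z)\geq-2R\int_{[x,z]}w\qquad\text{for almost every }(x,z)\in P\times P.
\end{equation}
The distributional Hessian of the convex function $\varphi$ is a positive semidefinite measure whose absolutely continuous part is $\nabla^2\varphi$ \cite[Sections 6.3--6.4]{EG}. So the distributional Hessian of $\psi$ is at least $-w\,\mathrm{Id}$ in the interior of $P$. Let $\psi_k$ and $w_k$ be the mollifications of $\psi$ and $w$ at scale $1/k$. If $x$ and $z$ are interior to $P$ and $k$ is large, then $\nabla^2\psi_k\geq-w_k\,\mathrm{Id}$ on $[x,z]$. As $\|x-z\|\le 2R$, Taylor's formula gives \eqref{eq:lower} for $\psi_k$ and $w_k$. Now $\psi_k\to\psi$ everywhere and $\nabla\psi_k\to\nabla\psi$ almost everywhere. By \eqref{eq:riesz} with $f=|w_k-w|$, along a subsequence $\int_{[x,z]}w_k\to\int_{[x,z]}w$ for almost every $(x,z)$. This proves \eqref{eq:lower}.

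Next let $x,z\in A$, and put $p:=z-x$ and $q:=Tz-Tx$. By the definition of $\Gamma$,
$$\Gamma(x,z)+\Gamma(z,x)=\langle q-p,p\rangle.$$
The estimate \eqref{eq:lower} also holds for $\chi$ and $w'$ on $Q\times Q$. Since $T$ preserves measure, for almost every $(x,z)$ we may apply it to both $(Tx,Tz)$ and $(Tz,Tx)$. Adding the two inequalities gives $\langle p-q,q\rangle\geq-4R\int_{[Tx,Tz]}w'$. Therefore
$$\Gamma(x,z)+\Gamma(z,x)=\langle q-p,q\rangle-\|q-p\|^2\leq4R\int_{[Tx,Tz]}w'.$$
Together with \eqref{eq:lower} for $(z,x)$, this gives $\Gamma(x,z)\leq4R\,E(x,z)$. The lower bound is \eqref{eq:lower} itself.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layer}]
Assume $z=o$. The gauge $g$ of $K$ is $1/r$-Lipschitz and equals one on $\partial K$, so $\dist(x,\partial K)\geq r|g(x)-1|$. Fix a unit vector $\omega$ and put $m(\omega):=\int_0^\infty f(\rho\omega)\,d\rho$. If $\rho\omega$ belongs to the set in question, then $|\rho g(\omega)-1|\leq m(\omega)/r$. Since $g(\omega)\geq1/(2R)$, this confines $\rho$ to an interval of length at most $4Rm(\omega)/r$. In polar coordinates, the volume of the set is thus at most
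$$(2R)^{n-1}\,\frac{4R}r\int_{\mathbb S^{n-1}}m(\omega)\,d\omega\leq C\,If(o).$$
This is the required bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hull}]
Put $Z:=X\cap Y$ and $H:=\co(X\cup Y)$. For a convex body $K$, let $V(K):=V(Z,\dots,Z,K)$ be the mixed volume. Mixed volumes are Minkowski additive and monotone in each argument, and Minkowski's first inequality states that $V(K)^n\geq|Z|^{n-1}|K|$ \cite[Sections 5.1 and 7.2]{Sch}.

The convex set $X+Y$ contains both $X+Z$ and $Y+Z$, so it contains $H+Z$. Hence
$$V(H)+|Z|\leq V(X)+V(Y)\leq|X|+|Y|.$$
This says that $V(H)\leq|X\cup Y|$, and Minkowski's inequality finishes the proof.
\end{proof}

\section{Proof of the Quadratic Theorem (Theorem~\ref{thm:quad})}\label{sec:quad}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
We may assume that $\mu$ is small in terms of $n$ and $L$. Otherwise the conclusion follows from the hypothesis $|\co(A\cup B)|\leq L$.

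\smallskip
\emph{Step 1: choice of base points.} Fix balls $D_0,\dots,D_n\subset\BB(o,r)$, depending only on $n$ and centered at the vertices of a simplex. Take them so small that
\begin{equation}\label{eq:frame}
\|\xi\|\leq C\max_j|\langle\xi,z_j-z_0\rangle|\qquad\text{for all }\xi\in\R^n\text{ and all }z_j\in D_j.
\end{equation}
As $|P\setminus A|\leq\mu$ is small, $A$ fills at least half of each $D_j$. Choose $z_j\in A\cap D_j$ independently and uniformly at random. Then $z_j$ and $Tz_j$ have densities bounded by $C$. By \eqref{eq:riesz} and Proposition~\ref{prop:w}, the inequality
\begin{equation}\label{eq:base}
\sum_j\big(Iw(z_j)+Iw'(Tz_j)\big)+\sum_{j\neq k}E(z_k,z_j)\leq C\mu
\end{equation}
holds in expectation. Moreover, almost surely, for every $j$ we have $Tz_j\in B$, and \eqref{eq:taylor} holds at $(x,z_j)$ both for almost every $x\in A$ and for $x=z_0,\dots,z_n$. (For $x=z_j$ both sides vanish.) Fix points $z_j$ that have these properties and satisfy \eqref{eq:base}.

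\smallskip
\emph{Step 2: $T$ is close to a translation.} Define $v\in\R^n$ by $\langle v,z_j-z_0\rangle=\psi(z_j)-\psi(z_0)$ for $1\le j\le n$. Then
$$\langle Tx-x-v,\,z_j-z_0\rangle=\Gamma(x,z_0)-\Gamma(x,z_j).$$
By \eqref{eq:frame} and \eqref{eq:taylor}, there is a constant $M\leq C$ such that
\begin{equation}\label{eq:pointwise}
\|Tx-x-v\|\leq M\max_j\max\Big\{\int_{[x,z_j]}w,\ \int_{[Tx,Tz_j]}w'\Big\}
\end{equation}
for almost every $x\in A$, and also for $x=z_0,\dots,z_n$. In the latter case \eqref{eq:base} gives $\|Tz_j-z_j-v\|\leq C\mu\leq r$. Since $\|z_j\|\leq r$ and $\BB(o,3r)\subset P$, it follows that
\begin{equation}\label{eq:deep}
\BB(z_j,r)\subset P\qquad\text{and}\qquad\BB(Tz_j,r)\subset P+v.
\end{equation}

\smallskip
\emph{Step 3: most of $B$ lies in $P+v$.} Suppose that $x\in A$ satisfies \eqref{eq:pointwise} and $Tx\in B\setminus(P+v)$. The segment from $x$ to $Tx-v$ meets $\partial P$, so both of its ends are within $\|Tx-x-v\|$ of $\partial P$. Hence, for some $j$,
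$$\dist(x,\partial P)\leq\int_{[x,z_j]}Mw\qquad\text{or}\qquad\dist\big(Tx,\partial(P+v)\big)\leq\int_{[Tx,Tz_j]}Mw'.$$
Both $P$ and $Q$ have diameter at most $2R$. So by \eqref{eq:deep}, Proposition~\ref{prop:layer} bounds the measure of the points $x$ in the first case and of the points $Tx$ in the second. As $T$ preserves measure, \eqref{eq:base} gives
$$|B\setminus(P+v)|\leq C\sum_j\big(Iw(z_j)+Iw'(Tz_j)\big)\leq C\mu.$$

\smallskip
\emph{Step 4: the common convex hull.} Translate $B$ and $Q$ by $-v$. Then $|P\cap Q|\geq|P\cap B|\geq1-C\mu$. Since $|P|+|Q|\leq2+\gamma$, we also have $|P\cup Q|\leq1+C\mu$. As $\mu$ is small, Proposition~\ref{prop:hull} gives
$$|\co(A\cup B)|\leq\frac{|P\cup Q|^n}{|P\cap Q|^{n-1}}\leq1+C\mu,$$
which proves the theorem.
\end{proof}

\section{Putting it all together: Proof of Theorem~\ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
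Put $L:=t^{-c_0n^2}$ and
$$d_{n,t}:=\min\Big\{t^n,\ t^{2c_1n^6},\ \frac{t}{4c_{n,L}^2}\Big\}.$$
Let $\delta<d_{n,t}$. By Theorem~\ref{thm:HK}, we may translate $B$ so that $|\co(A\cup B)|\leq L|A|$. By Theorem~\ref{thm:linear}, the hypotheses of Theorem~\ref{thm:quad} then hold with $\gamma:=t^{-c_1n^6}\delta\leq\sqrt{\delta/t}$. So after another translation,
$$|\co(A\cup B)|\leq\big(1+2c_{n,L}\sqrt{\delta/t}\big)|A|\leq2|A|.$$
We can therefore apply Theorem~\ref{thm:quad} a second time with $2$ in place of $L$, which makes its constant independent of $t$. After a last translation, $K:=\co(A\cup B)$ satisfies
$$|K\setminus A|+|K\setminus B|=2(|K|-|A|)\leq4c_{n,2}\,t^{-1/2}\delta^{1/2}|A|.$$
This proves the theorem with $c_n:=4c_{n,2}$.
\end{proof}

\section{Open Problems}

The argument above does not determine the best dependence on $t$ in Theorem~\ref{thm:linear}. For small $\delta$, \cite[Conjecture 14.1]{FHT} predicts the constant $O_n(t^{-1})$ for $A$ and $O_n(t^{1-n})$ for $B$. All the powers of $t$ in our proof come from \eqref{eq:sparse}. It would be interesting to know whether Proposition~\ref{prop:super}, combined with a sharper stopping rule, gives the conjectured values.

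\end{document}
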